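# Endpoint bounds for homogeneous Fourier multipliers of Marcinkiewicz type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a bounded function $h$ on the line, let $T_h$ be the operator on $\mathbb R^2$ with Fourier multiplier $h(\xi_1/\xi_2)$. Every bounded $m$ that is homogeneous of degree zero has this form in each half plane $\pm\xi_2>0$, with $h_\pm(\theta)=m(\pm\theta,\pm1)$. Half plane projections are bounded on $L^p$ for $1<p<\infty$, so the estimates below apply to $m$ once their hypotheses are imposed on $h_+$ and $h_-$.

Let $\mathcal I$ be the family of intervals $\pm(2^k,2^{k+1})$, $k\in\mathbb Z$. For $1\le q<\infty$ put
$$\|h\|_{V^q(I)}=\sup_I|h|+\sup\Big(\sum_i|h(\theta_i)-h(\theta_{i-1})|^q\Big)^{1/q},$$
where the second supremum is over finite increasing sequences in $I$. Carbery and Seeger [7, Theorem 1.1] proved that $T_h$ is bounded on $L^p(\mathbb R^2)$, $1<p<\infty$, if
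$$\sup_{I\in\mathcal I}\|h\|_{V^1(I)}<\infty.\tag{1.1}$$
This answered a question of Rubio de Francia, on which progress had been made in [12]. By interpolation they showed that $V^1$ may be replaced by $V^q$ in the open range $|2/p-1|<1/q$ [7, Corollary 1.2].

We prove estimates at the critical exponent $|2/p-1|=1/q$. The first one determines exactly what power of the variation has to be controlled in (1.1).

**Theorem 1.1.** *Let $1<p<\infty$ and $\vartheta=|2/p-1|$. Suppose that $h$ has finite variation on each $I\in\mathcal I$ and that*
$$\sup_{I\in\mathcal I}\ \big(\sup_I|h|\big)^{1-\vartheta}\,\|h\|_{V^1(I)}^{\vartheta}\le A.\tag{1.2}$$
*Then $\|T_hf\|_p\le C_pA\|f\|_p$. If $0\le\vartheta<|2/p-1|$, then (1.2) does not imply boundedness on $L^p$.*

Condition (1.1) is (1.2) with $\vartheta=1$, and the $V^q$ result of [7] covers $\vartheta>|2/p-1|$. In the following special cases, [7] gives the exponent $|2/p-1|+\varepsilon$.

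**Corollary 1.2.** *Let $1<p<\infty$ and $N\ge1$. Then $\|T_h\|_{L^p\to L^p}\le C_pN^{|2/p-1|}$ in each of the following cases.*

(i) *$|h|\le1$, and on each $I\in\mathcal I$, $h$ is a step function with at most $N$ steps.*

(ii) *$h=e^{iN\phi}$, where $\phi$ is real and has variation at most $1$ on each $I\in\mathcal I$.*

For phases that are smooth on the circle, the bound in (ii) is due to Bulj and Kovač [5] and to Stolyarov [22]; see also [11] for powers of the Beurling transform. Concerning (i), the square function estimates for $N$ sectors of Córdoba [10] and of Accomazzo, Di Plinio, Hagelstein, Parissis and Roncal [1] lead to the $L^4$ bound $N^{1/2}(\log N)^C$. Logarithms cannot be removed from those square function estimates. In (i) there is no logarithm, although the sectors are arbitrary and there may be $N$ of them in every dyadic sector.

Next we have the endpoint case of [7, Corollary 1.2].

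**Theorem 1.3.** *Let $1<q<\infty$, $|2/p-1|=1/q$ and $\sup_{I\in\mathcal I}\|h\|_{V^q(I)}\le A$. Then*
$$\|T_hf\|_{L^{p,\infty}}\le C_qA\|f\|_{L^{p,1}}.$$
*The operator need not be bounded on $L^p$. For $p<2$, the space $L^{p,\infty}$ cannot be replaced by any $L^{p,r}$ with $r<\infty$.*

We do not know whether $L^{p,1}$ can be replaced by $L^p$ when $p<2$. A strong type estimate does hold under a Besov condition with exactly $|2/p-1|$ derivatives, whereas [7, Corollary 1.3] requires more than that. Fix $\chi\in C_0^\infty(\mathbb R\setminus\{0\})$ equal to $1$ for $1\le|\theta|\le2$.

**Corollary 1.4.** *Let $1<q<u\le\infty$ and suppose that $\sup_{t>0}\|\chi\,h(t\,\cdot)\|_{B^{1/q}_{u,1}}<\infty$. Then $T_h$ is bounded on $L^p$ for $|2/p-1|\le1/q$.*

All these bounds come from a result on step functions. For an interval $J$ write $S_J=T_{1_J}$, and let $\ell^{q,r}$ be the Lorentz sequence space.

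**Theorem 1.5.** *Let $1<q<\infty$ and $|2/p-1|=1/q$.*

(i) *Let $1\le r<q$. If, for each $I\in\mathcal I$, $\mathcal J_I$ is a family of disjoint subintervals of $I$, then*
$$\Big\|\sum_{I\in\mathcal I}\sum_{J\in\mathcal J_I}a_JS_Jf\Big\|_p\le C_{q,r}\sup_{I\in\mathcal I}\big\|(a_J)_{J\in\mathcal J_I}\big\|_{\ell^{q,r}}\,\|f\|_p.\tag{1.3}$$

(ii) *Inequality (1.3) is false for $r=q$.*

(iii) *For a single family of disjoint intervals, $\|\sum_Ja_JS_Jf\|_p\le C_q\|a\|_{\ell^q}\|f\|_p$.*

Parts (ii) and (iii) show that, at the critical exponent, uniform bounds for the individual dyadic sectors do not imply a bound for their sum.

As in [7], we control the operator by a weighted $L^2$ inequality and then estimate a directional maximal operator. Here both steps have to be carried out without logarithmic loss in the number of directions.

In §2 we state the two propositions that accomplish this and derive the main estimates from them. The negative assertions are proved in §3. The weighted inequality and Theorem 1.5(iii) are proved in §4, and the maximal estimates in §5.

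Intervals are bounded and nondegenerate, and we disregard their endpoints. Pointwise inequalities hold almost everywhere. The cone of nonnegative functions in $L^u$ is denoted by $L^u_+$. Constants $C,c>0$ may depend on the exponents, but never on the intervals involved or on their number.

## 2. $L^p$-estimates at the critical exponent

For $J=(\theta_1,\theta_2)$ put $e_i=(1,-\theta_i)$ and $\eta_i=\xi\cdot e_i$. The multiplier of $S_J$ is the indicator function of $\{\eta_1\eta_2<0\}$. Let
$$M_Jf(x)=\sup_{t_1,t_2>0}\frac1{4t_1t_2}\int_{-t_2}^{t_2}\int_{-t_1}^{t_1}|f(x-y_1e_1-y_2e_2)|\,dy_1dy_2,\qquad M_{J,s}f=(M_J|f|^s)^{1/s}.$$
Thus $M_J$ is the strong maximal operator in the coordinates $x=y_1e_1+y_2e_2$, and its norm on $L^u$ is independent of $J$.

By the work of Nagel, Stein and Wainger [18],
$$\Big\|\Big(\sum_{I\in\mathcal I}|S_If|^2\Big)^{1/2}\Big\|_u\approx\|f\|_u,\qquad\Big\|\sup_{I\in\mathcal I}M_If\Big\|_u\le C\|f\|_u,\qquad1<u<\infty.\tag{2.1}$$
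(For the second inequality, dominate $M_I$ by the composition of two directional maximal operators.)

We use Rubio de Francia's construction of $A_1$ weights [13]:
$$\mathcal R_Jf=\sum_{n\ge0}B^{-n}M_J^nf,\qquad f\ge0.$$
If $B$ is at least twice the norm of $M_J$ on $L^u$, then
$$f\le\mathcal R_Jf,\qquad\|\mathcal R_Jf\|_u\le2\|f\|_u,\qquad M_J\mathcal R_Jf\le B\,\mathcal R_Jf.\tag{2.2}$$
Finally, let $U$ be the operator with multiplier $\operatorname{sgn}\xi_2$.

**Proposition 2.1.** *Let $1<s,\kappa<\infty$. Let $\mathcal J$ be a finite family of disjoint intervals, and let $\mu_J>0$ satisfy $\sum_J\mu_J\le1$. Suppose that $w$ and $w_J$ are weights with $M_{J,s}w\le w_J$ and $M_Jw_J\le Bw_J$. Then, for $f\in L^2$,*
$$\int\Big|\sum_Ja_JS_Jf\Big|^2w\le C_{s,\kappa,B}\int|Uf|^2\Big(\sum_J\big(|a_J|^2\mu_J^{-1/s}w_J\big)^\kappa\Big)^{1/\kappa}.$$

Put $\gamma(u)=\max\{2/u-1,0\}$. In the next proposition the parameters satisfy
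$$\max\{1,q/2\}<s<q<\infty,\qquad\beta=\frac2q-\frac1s,\qquad\gamma(q)<\frac1\kappa<\beta.\tag{2.3}$$
The conditions on $s$ give $\gamma(q)<\beta<1/q$. Hence such a $\kappa$ exists, and $q<\kappa<\infty$.

**Proposition 2.2.** *Assume (2.3). If $B=B(q,s,\kappa)$ is sufficiently large, the operators $\mathcal N_J=\mathcal R_JM_{J,s}$ have the following properties for every $w\in L^q_+$.*

(i) *For any family $\mathcal J$ of $N$ disjoint intervals,*
$$\Big\|\Big(\sum_{J\in\mathcal J}(\mathcal N_Jw)^\kappa\Big)^{1/\kappa}\Big\|_q\le CN^\beta\|w\|_q.$$

(ii) *There are $g,g_I\in L^q_+$ with $\|g\|_q^q+\sum_{I\in\mathcal I}\|g_I\|_q^q\le C\|w\|_q^q$ such that*
$$\mathcal N_Jw\le g+\mathcal N_Jg_I\qquad\text{whenever }J\subset I\in\mathcal I.$$

If $h_n\to h$ boundedly and almost everywhere, then $T_{h_n}\to T_h$ strongly on $L^2$. Uniform bounds of the kinds considered here therefore pass to the limit. We use this without further comment.

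**Proof of Theorem 1.5(i).** By duality we may take $p>2$, so that $q=(p/2)'$. We may assume that there are finitely many intervals $J$, that all $a_J\ne0$, and that $f\in L^2\cap L^p$.

Let $N_{I,n}$ be the number of $J\in\mathcal J_I$ with $2^{-n-1}<|a_J|\le2^{-n}$. Normalize the supremum in (1.3) to be a sufficiently small constant. Then, for every $I$,
$$\sum_{J\in\mathcal J_I}|a_J|^q\le1,\qquad\sum_n\big(2^{-n}N_{I,n}^{1/q}\big)^r\le1.\tag{2.4}$$
Define $s$ by $q/s=2-r/q$. Since $1<2-r/q\le2-1/q<\min\{2,q\}$, this $s$ is admissible in (2.3), and $\beta=r/q^2$. Fix $\kappa$ and $B$ as in Proposition 2.2.

Let $T_I=\sum_{J\in\mathcal J_I}a_JS_J$, so that $T_I=T_IS_I$. By (2.1) and duality, there is $w\in L^q_+$ of norm one such that
$$\Big\|\sum_IT_If\Big\|_p^2\le C\sum_I\int|T_IS_If|^2w.$$
Apply Proposition 2.1 with $\mu_J=|a_J|^q$ and $w_J=\mathcal N_Jw$. Since $2-q/s=q\beta$, we obtain
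$$\Big\|\sum_IT_If\Big\|_p^2\le C\sum_I\int|S_IUf|^2W_I\le C\|f\|_p^2\,\big\|\sup_IW_I\big\|_q,\tag{2.5}$$
where
$$W_I=\Big(\sum_{J\in\mathcal J_I}\big(|a_J|^{q\beta}\mathcal N_Jw\big)^\kappa\Big)^{1/\kappa}.$$
The last step in (2.5) uses Hölder's inequality and (2.1).

Take $g$ and $g_I$ from Proposition 2.2(ii), and define $V_I$ like $W_I$, with $g_I$ in place of $w$. Because $\beta\kappa>1$, (2.4) gives $W_I\le g+V_I$. Now group the intervals according to the size of $|a_J|$. Using $q<\kappa$, Proposition 2.2(i) and (2.4), we get
$$\|V_I\|_q^q\le C\sum_n2^{-nq^2\beta}N_{I,n}^{q\beta}\,\|g_I\|_q^q=C\sum_n\big(2^{-n}N_{I,n}^{1/q}\big)^r\|g_I\|_q^q\le C\|g_I\|_q^q.$$
Hence $\|\sup_IW_I\|_q\le\|g\|_q+(\sum_I\|V_I\|_q^q)^{1/q}\le C$, and (2.5) yields (1.3). ∎

For the next two proofs we may assume that $h$ is a step function that vanishes on all but finitely many $I$. Indeed, enumerate $\mathcal I$ and cut each of the first $n$ intervals into $n$ equal pieces. Replace $h$ by its midpoint value on each piece, and by zero elsewhere. This increases neither $\sup_I|h|$ nor $\|h\|_{V^q(I)}$. The resulting functions converge to $h$ almost everywhere, since a function of finite $q$-variation has only countably many discontinuities.

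**Proof of the estimate in Theorem 1.1.** The case $p=2$ is trivial, so let $q=1/\vartheta\in(1,\infty)$. By treating separately the positive and negative parts of $\operatorname{Re}h$ and $\operatorname{Im}h$, we may assume that $h\ge0$. We also take $A=1$.

Fix $I$. Let $\lambda_1<\lambda_2<\dots$ be the positive values of $h$ on $I$, and put $\lambda_0=0$. The set $E_i=I\cap\{h\ge\lambda_i\}$ has finitely many components, say $N_i$. The sum $\sum_i(\lambda_i-\lambda_{i-1})N_i$ equals the initial value of $h$ on $I$ plus the sum of its upward jumps, so it is at most $\|h\|_{V^1(I)}$. Write
$$h1_I=\sum_it_i\,N_i^{-1/q}1_{E_i},\qquad t_i=(\lambda_i-\lambda_{i-1})N_i^{1/q}.$$
Hölder's inequality and (1.2) give $\sum_it_i\le1$.

Thus $h1_I$ is a convex combination of step functions (one of which may be zero) whose coefficients have $\ell^{q,1}$ norm at most $C$. Taking the product over $I$ of these convex combinations, we express $h$ as a convex combination of functions to which (1.3) applies uniformly, with $r=1$. ∎

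Corollary 1.2 follows at once.

**Proof of the estimate in Theorem 1.3.** We combine the decomposition of $V^q$ functions in [9] with Bourgain's summation argument [4]. Let $A=1$. It suffices to prove
$$|\langle T_h1_E,1_F\rangle|\le C|E|^{1/p}|F|^{1/p'},$$
and by duality we may assume that $p<2$.

For $n\ge0$ define a step function $g_n$ on each $I$ as follows. It starts at the initial value of $h$. Moving to the right, it stays constant until $h$ differs from it by more than $2^{-n}$, and it is then reset to the current value of $h$. Thus $|h-g_n|\le2^{-n}$, and $g_n$ has at most $2^{nq}$ jumps in $I$.

Put $h_0=g_0$ and $h_n=g_n-g_{n-1}$. Then $h=\sum_nh_n$ and $|h_n|\le3\cdot2^{-n}$, and $h_n$ has $O(2^{nq})$ steps in each $I$. Choose $\delta>0$ so that both numbers $1/u=1/p\pm\delta$ lie in $(1/2,1)$. By Corollary 1.2(i),
$$\|T_{h_n}\|_{L^u\to L^u}\le C2^{-n}2^{nq(2/u-1)}=C2^{\pm2nq\delta}.$$
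Consequently
$$|\langle T_{h_n}1_E,1_F\rangle|\le C|E|^{1/p}|F|^{1/p'}\min_\pm\big(2^{2nq}|E|/|F|\big)^{\pm\delta}.$$
The sum over $n$ of the minima is bounded independently of $E$ and $F$. ∎

**Proof of Corollary 1.4.** It is enough to treat $|2/p-1|=1/q$. Write $[h]_I=(\sup_I|h|)^{1-1/q}\|h\|_{V^1(I)}^{1/q}$. By Theorem 1.1 and the convexity argument above, it suffices to write $h=\sum_\nu h_\nu$ on each $I$, with $\sum_\nu[h_\nu]_I\le C$. After a dilation we may take $I=\pm(1,2)$.

Expand $\chi h$ in smooth, compactly supported, $L^\infty$-normalized wavelets [17]. At level $n\ge0$ only $O(2^n)$ of them meet $I$, and the sequences $c_n$ of their coefficients satisfy
$$\sum_n2^{n(1/q-1/u)}\|c_n\|_{\ell^u}\le C.$$
Rank the entries of $c_n$ by decreasing modulus, and let $h_{n,i}$ be the sum of the terms with ranks in $[2^i,2^{i+1})$. These coefficients are at most $2^{-i/u}\|c_n\|_{\ell^u}$ in modulus, and wavelets of the same level have bounded overlap. Hence
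$$[h_{n,i}]_I\le C2^{i(1/q-1/u)}\|c_n\|_{\ell^u}.$$
Sum over $2^i\le C2^n$, using $u>q$, and then over $n$. ∎

**Remark.** The estimates in Theorems 1.1, 1.3 and 1.5 use no property of $\mathcal I$ other than (2.1). By the results of Sjögren and Sjölin [21], they remain true for any partition into bounded intervals whose endpoints determine a lacunary set of directions of finite order.

## 3. Examples

By duality it suffices to consider $1<p<2$. Throughout this section $1/q=2/p-1$.

**Sharpness of Theorems 1.1 and 1.3.** We use the usual oscillating symbols; compare [5], [22] and the examples cited in [7]. Let $f\ne0$, with $\widehat f$ smooth and compactly supported in $\{1<\xi_1/\xi_2<2,\ 1<\xi_2<2\}$. Put
$$h_N(\theta)=1_{(1,2)}(\theta)e^{iN\theta},\qquad K_N=T_{h_N}f.$$
On the support of $\widehat f$, the phase $\xi_1/\xi_2$ has Hessian determinant $-\xi_2^{-4}$, and the length of its gradient lies between $1/\sqrt2$ and $\sqrt5$. Stationary phase gives $|K_N|\le CN^{-1}$ everywhere. Integration by parts gives
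$$|K_N(x)|\le C(N+|x|)^{-3}\quad\text{outside }A_N=\{N/2\le|x|\le3N\}.\tag{3.1}$$
Since $\|K_N\|_2=\|f\|_2$, it follows for large $N$ that $|K_N|\ge cN^{-1}$ on a set $E_N\subset A_N$ with $|E_N|\ge cN^2$. In particular, $\|T_{h_N}\|_{L^p\to L^p}\ge cN^{2/p-1}$.

The function $h=\sum_{N\ge1}N^{-\vartheta}h_N(2^{-N}\cdot)$ satisfies (1.2). For $I=(2^N,2^{N+1})$, the operator $S_IT_h$ has the same norm as $N^{-\vartheta}T_{h_N}$. Hence $T_h$ is unbounded on $L^p$ if $\vartheta<2/p-1$.

Next take $h=\sum_{n\ge1}8^{-n/q}h_{8^n}$. On $(1,2)$ this is a Weierstrass function, Hölder continuous of order $1/q$, so it belongs to $V^q$. The annuli $A_{8^n}$ are disjoint. By (3.1), for large $N=8^n$,
$$|T_hf|\ge cN^{-1-1/q}-CN^{-3}\ge c'N^{-2/p}\quad\text{on }E_N.$$
Therefore $T_hf\notin L^{p,r}$ for every $r<\infty$. ∎

**Proof of Theorem 1.5(ii).** We construct thin sectors, lying in $K$ different dyadic sectors, which spread a function of norm $O(K^{1/2})$ over pairwise disjoint parallelograms.

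Let $\Lambda=4\cdot16^K$. For $1\le n\le\Lambda$, consider the numbers in $(0,1)$ whose first zero digit in base $\Lambda$ is in position $n$. They form intervals of length $\Lambda^{-n}$ whose left endpoints are multiples of $\Lambda^{1-n}$. Let $\mathcal Q$ be the family of all these intervals. They are disjoint, and
$$1\ge\sum_{Q\in\mathcal Q}|Q|=1-(1-1/\Lambda)^\Lambda\ge\tfrac12.$$
For $1\le k\le K$ and $Q\in\mathcal Q$ put
$$J=16^{-k}(1+Q),\qquad\mu_J=|Q|,\qquad a_J=\mu_J^{1/q},$$
and let $\theta_J$ be the left endpoint of $J$. In each of the dyadic intervals $(16^{-k},2\cdot16^{-k})$, the coefficients have $\ell^q$ norm at most one. If (1.3) held with $r=q$, Khinchine's inequality would give, uniformly in $K$,
$$\Big\|\Big(\sum_J|a_JS_Jf|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p.\tag{3.2}$$

Choose a smooth $\widehat\phi\ge0$, supported in $[\frac12,4]\times[-1,1]$ and equal to $1$ on $[\frac34,3]\times[-\frac12,\frac12]$. Let
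$$f(x)=\phi(x)\sum_{k=1}^Ke^{i16^kx_2}.$$
Hölder's inequality on each period and the decay of $\phi$ give $\|f\|_p\le CK^{1/2}$.

If $J$ belongs to the index $k$, only the $k$th term of $f$ contributes to $S_Jf$. The function $\widehat{S_Jf}$ is nonnegative and has integral at least $\mu_J$. It is supported where $|\xi_1-\theta_J\xi_2|\le2\mu_J$ and $|\xi_2-16^k|\le1$. Let
$$R_J=\Big\{x:\ \frac1{8\mu_J}<x_1<\frac1{4\mu_J},\ \ |x_2+\theta_Jx_1|<\frac14\Big\},\qquad|R_J|=\frac1{16\mu_J}.$$
For $x\in R_J$ and $\xi$ in that support, the phase
$$x\cdot\xi=x_1(\xi_1-\theta_J\xi_2)+(x_2+\theta_Jx_1)\xi_2$$
differs from $16^k(x_2+\theta_Jx_1)$ by less than $1$. Hence $|S_Jf|\ge c\mu_J$ on $R_J$.

The sets $R_J$ are disjoint. Indeed, if $J\ne J'$ and $R_J$ meets $R_{J'}$, then $\mu_J=\mu_{J'}=:\mu$ and $|\theta_J-\theta_{J'}|<4\mu$. But if $J$ and $J'$ belong to the same $k$, then $|\theta_J-\theta_{J'}|\ge16^{-k}\Lambda\mu\ge4\mu$. Otherwise $|\theta_J-\theta_{J'}|\ge16^{-K}=4/\Lambda\ge4\mu$.

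Since $p/q=2-p$, the $p$th power of the left side of (3.2) is at least
$$c\sum_J\mu_J^{p/q+p-1}=c\sum_J\mu_J\ge cK/2.$$
Thus (3.2) would imply $K^{1/p}\le CK^{1/2}$ for all $K$, which is false. ∎

## 4. Weighted norm inequalities for sectors

In this section $\mathcal J$ is a finite family of disjoint intervals, and the numbers $\mu_J>0$ satisfy $\sum_J\mu_J\le1$.

Put $D_J=US_J$. Its multiplier is $\frac12(\operatorname{sgn}\eta_1-\operatorname{sgn}\eta_2)$. So $D_J$ is a constant multiple of the difference of the Hilbert transforms in the directions $e_1$ and $e_2$. In particular it is of weak type $(1,1)$, uniformly in $J$.

**Lemma 4.1.** *If $g\in L^2$ vanishes outside a set $\Omega$ of finite measure, then*
$$\int_{\{M_J1_\Omega\le\tau\}}|D_Jg|^2\le C\tau\|g\|_2^2,\qquad\tau>0.$$

**Proof.** The centered maximal functions in the directions $e_1$ and $e_2$ are dominated by $M_J$. By Fubini's theorem it is therefore enough to show, on the line, that
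$$\int_{\{M1_\Omega\le\tau\}}|Hg|^2\le C\tau\|g\|_2^2,$$
where $H$ is the Hilbert transform and $M$ is the centered maximal operator. We may assume that $\tau<1/4$.

Consider the maximal dyadic intervals $Q$ with $|Q\cap\Omega|>4\tau|Q|$. They cover almost all of $\Omega$ and satisfy $|Q\cap\Omega|\le8\tau|Q|$. Moreover $M1_\Omega>\tau$ on $3Q$. If $c_Q$ is the mean of $|g|$ on $Q$, the Cauchy–Schwarz inequality gives
$$\sum_Qc_Q^2|Q|\le8\tau\|g\|_2^2.$$
Write $g=g_0+\sum_Qb_Q$, where $g_0$ equals the mean of $g$ on each $Q$ and vanishes elsewhere, and $b_Q=(g-g_0)1_Q$. Then $\|Hg_0\|_2^2\le C\tau\|g\|_2^2$. Outside $3Q$, cancellation gives $|Hb_Q|\le Cc_Q(M1_Q)^2$. Finally, the Fefferman–Stein maximal inequality in $L^4(\ell^2)$ gives
$$\Big\|\sum_Qc_Q(M1_Q)^2\Big\|_2^2\le C\sum_Qc_Q^2|Q|.\qquad∎$$

**Lemma 4.2.** *For $s>1$, $w\ge0$ and $f_J\in L^2$,*
$$\int\Big|\sum_JD_Jf_J\Big|^2w\le C_s\sum_J\mu_J^{-1/s}\int|f_J|^2M_{J,s}w.$$

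**Proof.** By monotone convergence we may assume that $w$ is bounded and has compact support. Fix $\sigma$ with $1/s<\sigma<1$. For $0<|\Omega|<\infty$ let $y_J=\min\{1,\mu_J^{-1}M_J1_\Omega\}$, which is positive everywhere. If $g$ is supported in $\Omega$, Lemma 4.1 gives
$$\int|D_Jg|^2y_J^{-\sigma}\le\|D_Jg\|_2^2+\sum_{n\ge0}2^{(n+1)\sigma}\int_{\{M_J1_\Omega\le2^{-n}\mu_J\}}|D_Jg|^2\le\|S_Jg\|_2^2+C\mu_J\|g\|_2^2.$$
The sum over $J$ is at most $C\|g\|_2^2$. Since $D_J$ is self-adjoint, duality yields
$$\int_\Omega\Big|\sum_JD_Jf_J\Big|^2\le C\sum_J\int|f_J|^2y_J^\sigma.$$
Take $\Omega=\{w>\lambda\}$, so that $M_J1_\Omega\le\lambda^{-s}M_J(w^s)$, and integrate in $\lambda$. As $s\sigma>1$, we have $\int_0^\infty\min\{1,\lambda^{-s}X\}^\sigma d\lambda=CX^{1/s}$. The lemma follows. ∎

The next lemma is an inequality of Rubio de Francia type. Its analogue for intervals on the line with $\kappa=\infty$ would contain his weighted $L^2$ conjecture, which was recently disproved [20], [15]. Finite $\kappa$ is enough for our purpose.

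**Lemma 4.3.** *Let $1<\kappa<\infty$, and suppose that $M_Jw_J\le Bw_J$ for all $J$. Put $W=(\sum_Jw_J^\kappa)^{1/\kappa}$. Then, for $f\in L^2$,*
$$\sum_J\int|S_Jf|^2w_J\le C_{\kappa,B}\int|f|^2W.$$

**Proof.** First fix $J$ and use the coordinates $x=y_1e_1+y_2e_2$. The dual coordinates are $\eta_1,\eta_2$, and $w_J$ is an $A_1$ weight for rectangles parallel to the axes.

Choose a Schwartz function $\psi$ with $\widehat\psi\ge0$ supported in $[1/2,2]$ and $\sum_n\widehat\psi(2^nt)^2=1$ for $t>0$. For $\nu=(n_1,n_2,\pm)$ with $n_i\in\mathbb Z$, let $\Delta_\nu$ have the multiplier $\widehat\psi(\pm2^{n_1}\eta_1)\widehat\psi(\mp2^{n_2}\eta_2)$. Then $\sum_\nu\Delta_\nu^2=S_J$. Put
$$\Phi_\nu(y)=\prod_{i=1}^22^{-n_i}(1+2^{-n_i}|y_i|)^{-2},\qquad v_\nu=\Phi_\nu*w_J.$$
We have
$$\int|S_Jf|^2w_J\le C\sum_\nu\int|\Delta_\nu f|^2w_J\le C\sum_\nu\int|\Delta_\nu f|^2v_\nu.\tag{4.1}$$
The first inequality is the Littlewood–Paley inequality for $A_2$ weights, applied in each variable ([16], [13]); its constant depends only on $B$. The second holds because the Fourier support of $\Delta_\nu f$ gives $|\Delta_\nu f|^2\le C\,\Phi_\nu*|\Delta_\nu f|^2$.

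We claim that
$$\sum_\nu\int_{\{v_\nu>\lambda\}}|\Delta_\nu f|^2\le C\lambda^{-\kappa}\int|f|^2w_J^\kappa,\qquad\lambda>0.\tag{4.2}$$
The proof uses compactly supported kernels and level sets of the weight, in the manner of [8].

Let $\Psi$ be the Schwartz primitive of $\psi$. Let $\sum_{j\ge0}\zeta_j=1$ be a smooth dyadic partition of unity on the line, with $\zeta_j$ supported in $[-2^{j+1},2^{j+1}]$. Put $\psi^j=(\zeta_j\Psi)'$. Then $\psi=\sum_j\psi^j$ and, for every $L$,
$$|\widehat{\psi^j}(t)|\le C_L2^{-jL}\min\{|t|,|t|^{-1}\}.$$
Decomposing both factors of the kernel gives $\Delta_\nu=\sum_{j\in\mathbb N_0^2}\Delta_\nu^j$. With $|j|=j_1+j_2$, Plancherel's theorem yields
$$\sum_\nu\|\Delta_\nu^jF\|_2^2\le C_L2^{-2L|j|}\|F\|_2^2.$$

If $y-y'$ lies in the support of the kernel of $\Delta_\nu^j$, then $|y_i-y_i'|\le2^{n_i+j_i+1}$. Since $v_\nu\le CM_Jw_J$, it follows that
$$v_\nu(y)\le C4^{|j|}v_\nu(y')\le C_14^{|j|}w_J(y').$$
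Thus on $\{v_\nu>\lambda\}$ the function $\Delta_\nu^jf$ depends only on the restriction of $f$ to $\{C_14^{|j|}w_J>\lambda\}$. This set does not depend on $\nu$. Hence
$$\sum_\nu\int_{\{v_\nu>\lambda\}}|\Delta_\nu^jf|^2\le C_L2^{-2L|j|}4^{\kappa|j|}\lambda^{-\kappa}\int|f|^2w_J^\kappa.$$
Take $L>\kappa$ and sum the square roots over $j$. This proves (4.2).

We now let $J$ vary and show it in the notation. For given $\lambda$, split $f=f1_{\{W>\lambda\}}+f1_{\{W\le\lambda\}}$. For the first part use $\sum_{J,\nu}\|\Delta_{J,\nu}F\|_2^2\le\|F\|_2^2$, which holds because the sectors are disjoint. For the second part use (4.2). This gives
$$\sum_{J,\nu}\int_{\{v_{J,\nu}>\lambda\}}|\Delta_{J,\nu}f|^2\le2\int_{\{W>\lambda\}}|f|^2+C\lambda^{-\kappa}\int_{\{W\le\lambda\}}|f|^2W^\kappa.$$
Integrate over $\lambda>0$, using $\kappa>1$, and apply (4.1). ∎

**Proof of Proposition 2.1.** Write $a_JS_Jf=D_J(a_JS_JUf)$ and apply Lemma 4.2. Then apply Lemma 4.3 to $Uf$, with the weights $|a_J|^2\mu_J^{-1/s}w_J$. ∎

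We also need two unweighted inequalities.

**Lemma 4.4.** *We have*
$$\sum_J\mu_J^{2-u}\|S_Jf\|_u^u\le C\|f\|_u^u\quad(1<u\le2),\qquad\sum_J\|S_Jf\|_u^u\le C\|f\|_u^u\quad(2\le u<\infty).$$
*In particular, for $N$ disjoint intervals and $1<u<\infty$,*
$$\Big(\sum_J\|S_Jf\|_u^u\Big)^{1/u}\le CN^{\gamma(u)}\|f\|_u.\tag{4.3}$$

**Proof.** For $u\le2$ we argue as in the classical proof of Paley's inequality. Give $\mathcal J\times\mathbb R^2$ the measure $\mu_J^2\,dx$, and consider the map $f\mapsto(\mu_J^{-1}D_Jf)_J$. It is a contraction on $L^2$. It is of weak type $(1,1)$, because
$$\sum_J\mu_J^2\,\big|\{|D_Jf|>\lambda\mu_J\}\big|\le C\lambda^{-1}\|f\|_1\sum_J\mu_J.$$
The first inequality follows from the Marcinkiewicz interpolation theorem and $S_J=UD_J$.

For $u>2$ let $\kappa=(u/2)'$. Choose $\omega_J\ge0$ with $\sum_J\|\omega_J\|_\kappa^\kappa=1$ and
$$\Big(\sum_J\|S_Jf\|_u^u\Big)^{2/u}=\sum_J\int|S_Jf|^2\omega_J.$$
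Apply Lemma 4.3 with $w_J=\mathcal R_J\omega_J$, where $B$ is chosen so that (2.2) holds in $L^\kappa$. Then $\|W\|_\kappa\le2$, and Hölder's inequality gives the second assertion. For (4.3) take $\mu_J=1/N$. ∎

**Proof of Theorem 1.5(iii).** We may assume that $p<2$, that the family is finite, and that $\mu_J=|a_J|^q$ are positive with sum one. Since $|a_J|^p=\mu_J^{2-p}$, Lemma 4.4 gives
$$\Big|\sum_Ja_J\langle S_Jf,S_Jg\rangle\Big|\le\Big(\sum_J\mu_J^{2-p}\|S_Jf\|_p^p\Big)^{1/p}\Big(\sum_J\|S_Jg\|_{p'}^{p'}\Big)^{1/p'}\le C\|f\|_p\|g\|_{p'}.\qquad∎$$

## 5. Maximal function estimates

It remains to prove Proposition 2.2. We begin with a two-parameter form of the frequency splitting of Nagel, Stein and Wainger [18]. For the use of such splittings along nested sectors, compare Karagulyan and Lacey [14].

**Lemma 5.1.** *Let $1<u<\infty$ and $f\in L^u_+$. If $J\subset P$ are intervals, then*
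$$M_Jf\le CM_P(f+|S_Pf|)+CM_J(S_Pf).\tag{5.1}$$
*If $J=P_L\subset\dots\subset P_0$ are intervals and $S_{P_{-1}}$ denotes the identity, then*
$$M_Jf\le C\sum_{l=0}^LM_{P_l}\big(|S_{P_l}f|+|S_{P_{l-1}}f|\big).\tag{5.2}$$
*The constants are absolute.*

**Proof.** Fix a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\varphi\subset[-1,1]$. For $t_1,t_2>0$ let $A_t$ have the multiplier $\widehat\varphi(t_1\eta_1)\widehat\varphi(t_2\eta_2)$, where $\eta_1,\eta_2$ are the linear forms attached to $J$. Then $M_Jf\le\sup_tA_tf$ for $f\ge0$, and $|A_tF|\le CM_JF$ for all $F$.

We claim that, for $J\subset P$ and $G\in L^u$,
$$|A_t(G-S_PG)|\le CM_P(G-S_PG).\tag{5.3}$$
Let $\eta_1',\eta_2'$ be the forms attached to $P$. Then $\eta_i=\lambda_i\eta_1'+(1-\lambda_i)\eta_2'$ with $1\ge\lambda_1>\lambda_2\ge0$. Put
$$r_1=t_1\lambda_1+t_2\lambda_2>0,\qquad r_2=t_1(1-\lambda_1)+t_2(1-\lambda_2)>0,\qquad z_i=r_i\eta_i'.$$
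In the variables $z$, the forms $t_1\eta_1$ and $t_2\eta_2$ have coefficients in $[0,1]$, and their sum is $z_1+z_2$.

On the support of the multiplier of $A_t(\mathrm{Id}-S_P)$ we therefore have $|z_1+z_2|\le2$ and $z_1z_2\ge0$, so that $|z_1|+|z_2|\le2$. Hence we may multiply the symbol of $A_t$ by a fixed smooth, compactly supported function of $z$ without changing $A_t(\mathrm{Id}-S_P)$. As functions of $z$, the resulting symbols form a bounded subset of $C_0^\infty$. In the coordinates attached to $P$, their kernels are thus bounded by $C\prod_ir_i^{-1}(1+|y_i|/r_i)^{-2}$. This proves (5.3).

To obtain (5.1), apply $A_t$ to $f=(f-S_Pf)+S_Pf$. To obtain (5.2), apply it to
$$f=S_Jf+\sum_{l=0}^L(\mathrm{Id}-S_{P_l})S_{P_{l-1}}f.\qquad∎$$

The operators $\mathcal R_J$ are monotone, subadditive and positively homogeneous, and they satisfy
$$\mathcal R_Jf=f+B^{-1}\mathcal R_JM_Jf.\tag{5.4}$$
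We assume from now on that $B$ is large enough for (2.2) to hold in $L^q$.

**Proof of Proposition 2.2(i).** Write $\|(F_J)\|$ for $\|(\sum_J|F_J|^\kappa)^{1/\kappa}\|_q$. Let $b(L)$ be the best constant in
$$\|(\mathcal R_Jf)\|\le b(L)\|f\|_q,\qquad f\in L^q_+,$$
over all families of at most $2^L$ disjoint intervals. It is finite by (2.2).

Given such a family, number its members from left to right. For $0\le l\le L$, split $\{1,\dots,2^L\}$ into $2^l$ consecutive blocks of equal size. For each block containing the number of some member, take the convex hull of the corresponding members. Let $\mathcal P_l$ be the family of these hulls. It consists of at most $2^l$ disjoint intervals, each containing at most $2^{L-l}$ members of the original family. Let $P_l(J)$ be the one containing $J$. Since $q<\kappa$, any functions $G_P\ge0$ satisfy
$$\big\|(\mathcal R_JG_{P_l(J)})\big\|\le b(L-l)\Big(\sum_{P\in\mathcal P_l}\|G_P\|_q^q\Big)^{1/q}.\tag{5.5}$$

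For $P\in\mathcal P_l$ let $P^*$ be its parent in $\mathcal P_{l-1}$, with $S_{P^*}=\mathrm{Id}$ if $l=0$. Put
$$G_{l,P}f=M_P(|S_Pf|+|S_{P^*}f|).$$
Each parent has at most two children. So (5.2) and (4.3) give, for $f\in L^u_+$ and $1<u<\infty$,
$$M_Jf\le C\sum_{l=0}^LG_{l,P_l(J)}f,\qquad\Big(\sum_{P\in\mathcal P_l}\|G_{l,P}f\|_u^u\Big)^{1/u}\le C2^{l\gamma(u)}\|f\|_u.\tag{5.6}$$

First use (5.4), (5.5) and (5.6) with $u=q$. We obtain
$$b(L)\le2^{L/\kappa}+CB^{-1}\sum_{l=0}^L2^{l\gamma(q)}b(L-l),$$
with $C$ independent of $B$. Since $\gamma(q)<1/\kappa$, the number $b^*=\max_{L'\le L}2^{-L'/\kappa}b(L')$ satisfies $b^*\le1+C'B^{-1}b^*$, where $C'$ is independent of $L$ and $B$. If $B\ge2C'$, it follows that
$$b(L)\le2\cdot2^{L/\kappa}.\tag{5.7}$$

Next use (5.6) with $f=w^s$ and $u=q/s\in(1,2)$, for which $\gamma(u)=s\beta$. This gives
$$M_{J,s}w\le C\sum_{l=0}^L\big(G_{l,P_l(J)}f\big)^{1/s},\qquad\Big(\sum_{P\in\mathcal P_l}\big\|(G_{l,P}f)^{1/s}\big\|_q^q\Big)^{1/q}\le C2^{l\beta}\|w\|_q.$$
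By (5.5), (5.7) and $1/\kappa<\beta$,
$$\|(\mathcal N_Jw)\|\le C\sum_{l=0}^L2^{(L-l)/\kappa}2^{l\beta}\|w\|_q\le C2^{L\beta}\|w\|_q.$$
Choose $L$ with $N\le2^L<2N$. ∎

Part (ii) is a pointwise counterpart of the almost orthogonality principles in [3], [2] and [19]. The following iteration takes the place of Christ's bootstrap argument (see [6] and [7, §2]).

Let $(\mathcal T_J)$ be a family of monotone, subadditive, positively homogeneous operators, each bounded on $L^u_+$. We say that the family *splits in $L^u$* if there is a constant $D$ such that, for every $f\in L^u_+$, there are $f^\sharp,f_I\in L^u_+$ with
$$\|f^\sharp\|_u+\Big(\sum_{I\in\mathcal I}\|f_I\|_u^u\Big)^{1/u}\le D\|f\|_u\tag{5.8}$$
and $\mathcal T_Jf\le f^\sharp+\mathcal T_Jf_I$ whenever $J\subset I\in\mathcal I$.

**Lemma 5.2.** *Suppose that for every $f\in L^u_+$ there are $f^\sharp,f_I\in L^u_+$ satisfying (5.8), and $f'\in L^u_+$ with $\|f'\|_u\le\frac14\|f\|_u$, such that*
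$$\mathcal T_Jf\le\mathcal T_Jf'+f^\sharp+\mathcal T_Jf_I\qquad\text{whenever }J\subset I\in\mathcal I.$$
*Then $(\mathcal T_J)$ splits in $L^u$.*

**Proof.** Put $f_0=f$ and $f_{n+1}=(f_n)'$, and define
$$g=\sum_{n\ge0}(f_n)^\sharp,\qquad g_I=\sum_{n\ge0}2^{n+1}(f_n)_I.$$
These functions satisfy (5.8) with the constant $4D$. Since $\mathcal T_J(f_n)_I\le2^{-n-1}\mathcal T_Jg_I$, iteration of the hypothesis gives $\mathcal T_Jf\le\mathcal T_Jf_n+g+\mathcal T_Jg_I$ for every $n$. Finally, $\mathcal T_Jf_n\to0$ in $L^u$. ∎

**Proof of Proposition 2.2(ii).** We first show that $(M_J)$ splits in $L^u$ for every $1<u<\infty$. Given $f\in L^u_+$, put
$$F=\Big(\sum_I|S_If|^2\Big)^{1/2},\qquad E_I=\{|S_If|>\varepsilon F\}.$$
Then $\sum_I1_{E_I}\le\varepsilon^{-2}$ and $|S_If|\le\varepsilon F+F1_{E_I}$. For $J\subset I$, (5.1) gives
$$M_Jf\le M_J(C\varepsilon F)+C\sup_{I'\in\mathcal I}M_{I'}(f+F)+M_J(CF1_{E_I}).$$
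By (2.1) we can fix $\varepsilon$, independently of $f$, so that $\|C\varepsilon F\|_u\le\frac14\|f\|_u$. The middle term has norm at most $C\|f\|_u$, again by (2.1). Also $\sum_I\|F1_{E_I}\|_u^u\le\varepsilon^{-2}\|F\|_u^u$. Hence Lemma 5.2 applies.

Next we show that $(\mathcal R_J)$ splits in $L^q$ if $B$ is large. Insert the splitting $M_Jf\le f^\sharp+M_Jf_I$ into (5.4). Since $B^{-1}\mathcal R_JM_Jf_I\le\mathcal R_Jf_I$, we get
$$\mathcal R_Jf\le\mathcal R_J(B^{-1}f^\sharp)+f+\mathcal R_Jf_I.$$
Lemma 5.2 applies once $B$ is at least four times the splitting constant of $(M_J)$ in $L^q$. That constant does not depend on $B$.

Now let $w\in L^q_+$. Apply the splitting of $(M_J)$ in $L^{q/s}$ to $w^s$ and take $s$th roots. This gives $G,G_I\ge0$ with
$$M_{J,s}w\le G+M_{J,s}G_I\quad(J\subset I),\qquad\|G\|_q^q+\sum_I\|G_I\|_q^q\le C\|w\|_q^q.$$
The splitting of $(\mathcal R_J)$, applied to $G$, gives $g,G_I'\ge0$ with
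$$\mathcal R_JG\le g+\mathcal R_JG_I'\quad(J\subset I),\qquad\|g\|_q^q+\sum_I\|G_I'\|_q^q\le C\|w\|_q^q.$$
Since $G_I'\le M_{J,s}G_I'$, we conclude that
$$\mathcal N_Jw\le g+\mathcal N_JG_I'+\mathcal N_JG_I\le g+\mathcal N_Jg_I,\qquad g_I=2(G_I+G_I').\qquad∎$$
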